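\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\usepackage[a4paper,textwidth=155mm,top=27mm,bottom=29mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\F{{\mathcal F}}
\def\En{{\mathcal E}}
\def\rr{{\mathscr R}}
\def\eps{\varepsilon}
\def\hth{{\widehat\theta}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact and efficient inference in the Bradley--Terry model\\ under general comparison graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

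\begin{abstract}
We study inference for the utility difference of two objects in the Bradley--Terry model when most other objects have been compared only a few times. In this setting the maximum likelihood estimator (MLE) may be biased or fail to exist. Conditioning on the win counts of all other objects gives a confidence interval that is valid in finite samples on every comparison graph. We prove that this conditioning loses asymptotically no information once the spectral gap of the unnormalized graph Laplacian diverges, however slowly. For every pair, the conditional MLE is then asymptotically normal with the Cram\'er--Rao variance, and the interval has the corresponding length. No balancing condition is needed, and the required gap does not depend on the number of objects. Divergence of the gap cannot be dropped: there are graphs with arbitrarily large bounded gap on which no estimator is efficient. For independent-edge random graphs it suffices that $np_{\min}\to\infty$, which extends below the connectivity threshold. The proof uses a nonlinear electrical flow to construct random paths whose intersections are controlled independently of the size of the graph.
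\end{abstract}

\section{Introduction}

Pairwise comparisons underlie sports ratings, preference studies, and the evaluation of language models. The usual model for such data is that of Zermelo \cite{Zer29} and Bradley and Terry \cite{BT52} (BT). Each of $n$ objects has a utility $u_i^*$, and $i$ beats $j$ with probability
\[
\P(i\succ j)=\sigma(u_i^*-u_j^*),\qquad \sigma(t)=(1+e^{-t})^{-1}.
\]

This paper asks how precisely a difference $\theta^*=u_i^*-u_j^*$ can be determined from a given comparison graph $\G$, and how to attach an error bar to it. The benchmark is the Cram\'er--Rao bound. It equals the effective resistance $\rr_{\G^*}(i\leftrightarrow j)$ in the network $\G^*$ whose conductances are the variances of the outcomes. The difficulty comes from the other $n-2$ utilities. Two leading players may have played a thousand matches each, against opponents who have played twenty. Errors in the opponents' utilities then produce a bias that does not average out. This is the incidental parameter problem of Neyman and Scott \cite{NS48}, posed on a network.

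\paragraph{Related work.}
Asymptotic normality of the MLE is known for complete graphs \cite{SY99}, for Erd\H{o}s--R\'enyi graphs above the connectivity threshold \cite{HYTC20,GSZ23}, and for mildly heterogeneous random graphs \cite{HTX24}. On general graphs, $\ell_2$ bounds were obtained in \cite{SBB16}, and the role of effective resistance was established in \cite{HOS20} for designs with many comparisons per edge. Entrywise bounds appear in \cite{LSR22,Che23,YCOM24,YM26}.

The closest work is that of Han, Luo and Xu \cite{HLX26}. Write $\lambda_2$ for the spectral gap of the unnormalized Laplacian. For bounded utilities they prove that the MLE is uniformly consistent if $\lambda_2=\omega((\log n)^2)$, and asymptotically normal for a pair if
\begin{equation}\label{eq:balance}
\lambda_2^2\,\rr_{\G^*}(i\leftrightarrow j)=\omega((\log n)^4).
\end{equation}
Condition \eqref{eq:balance} excludes the pairs about which the data say the most. They show that the bias of the MLE can dominate for such pairs, and they leave its removal as an open problem. General bias corrections for high-dimensional estimators \cite{LSMDW24,CK26} are developed for identically distributed data, with a number of observations per parameter that grows with the dimension.

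Eliminating nuisance parameters by conditioning is classical \cite{Ras60,And70,LR05}. Its efficiency is well understood when the data split into independent strata \cite{Lin83,Hah97}. On a network the nuisance parameters are linked, and conditioning has been applied to small subgraphs, as in \cite{Gra17}. We know of no earlier determination of the information that remains after conditioning on a whole general graph.

\paragraph{Main results.}
Let $\hth$ be the MLE of $\theta^*$ conditional on the win counts of all objects other than $i$ and $j$. Let $\mathcal C_\alpha$ be the associated conditional confidence interval.

\begin{theorem}[Informal version of Proposition~\ref{prop:exact} and Theorems~\ref{thm:risk} and~\ref{thm:norm}]
The interval $\mathcal C_\alpha$ has coverage at least $1-\alpha$ on every graph. Suppose that utility differences are bounded along compared pairs and that $\lambda_2\to\infty$. Then, for every sequence of pairs,
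\[
\frac{\hth-\theta^*}{\sqrt{\rr_{\G^*}(i\leftrightarrow j)}}\Rightarrow\mathcal N(0,1),
\]
and $\mathcal C_\alpha$ has length $(2z_{\alpha/2}+o_\P(1))\sqrt{\rr_{\G^*}(i\leftrightarrow j)}$. A sufficiently large \emph{constant} gap already brings the truncated mean squared error within a factor $1+\eps$ of the Cram\'er--Rao bound.
\end{theorem}

This solves the debiasing problem of \cite{HLX26} for utility differences, and replaces \eqref{eq:balance} by a condition involving neither $n$ nor the pair. It applies to graphs with bounded typical degree, where many objects win all their comparisons and the MLE does not exist. Theorem~\ref{thm:lower} shows that no estimator is efficient in general if the gap stays bounded.

The proof starts from an elementary symmetry. If each object on a path from $i$ to $j$ beats the next one, then reversing these outcomes transfers one win from $i$ to $j$ and changes no other win count. We show that the conditional information is large whenever there is a random path from $i$ to $j$ that overlaps little with an independent copy of itself. Second-moment arguments with random paths go back to \cite{BPP98}, and have been used on lattices and trees for detection \cite{ACHZ08} and on grids for synchronization \cite{AMMSS18}. Our main technical result, Theorem~\ref{thm:path}, constructs such a path on \emph{every} network with a large spectral gap. Its overlap matches the effective resistance with the sharp constant.

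\paragraph{Organization and notation.}
Section~\ref{sec:setup} defines the conditional procedure, and Section~\ref{sec:net} develops the network tools. Section~\ref{sec:theory} states the main results and treats two families of graphs. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:end} concludes. For edge weights $(w_e)$ and a set $A$ of edges we write $w_A=\prod_{e\in A}w_e$. The standard normal distribution function is $\Phi$, and $z_{\alpha}=\Phi^{-1}(1-\alpha)$.

\section{Problem setup}\label{sec:setup}

A design is a multigraph $\G$ on $[n]$ with one edge per comparison, and outcomes are independent. Give each edge a reference orientation $e=(x,y)$, and set
\[
\nabla_e\phi=\phi_x-\phi_y,\quad p_e=\sigma(\nabla_e\bm u^*),\quad \chi_e=\mathbb I\{x\succ y\}-p_e,\quad w_e=p_e(1-p_e).
\]
The network $\G^*$ has conductances $w_e$, and its Laplacian $\bm L_{\G^*}$ is the Fisher information matrix. A subgraph $\HH$ consists of some of the objects and some of the comparisons among them. Its \emph{local dynamic range} is $\kappa(\HH)=\max_{e\in\HH}|\nabla_e\bm u^*|$. If $\kappa(\HH)\le\kappa$, then
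\begin{equation}\label{eq:w0}
w_0:=\sigma'(\kappa)\le w_e\le 1/4\qquad(e\in\HH).
\end{equation}

Let $S_v$ be the number of wins of object $v$. The likelihood is $\prod_ve^{u_vS_v}/\prod_{(x,y)}(e^{u_x}+e^{u_y})$. Fix $i\ne j$ and let $\F=(S_v)_{v\ne i,j}$. Since $\F$ determines $S_i+S_j$, the law of $S_i$ given $\F$ depends on $\bm u$ only through $t=u_i-u_j$:
\begin{equation}\label{eq:cond}
\P_t(S_i=k\mid\F)=\frac{N_ke^{kt}}{\sum_lN_le^{lt}}.
\end{equation}
Here $N_k$ counts the outcome configurations with the given $\F$ and with $S_i=k$. Let $m(t)$ and $I(t)$ be the mean and variance of \eqref{eq:cond}, and let $s$ be the observed value of $S_i$. The \emph{conditional MLE} $\hth$ solves $m(\hth)=s$. We set $\hth=0$ if there is no unique finite solution. The \emph{conditional interval} is
\[
\mathcal C_\alpha=\bigl\{t:\ \P_t(S_i\ge s\mid\F)>\alpha/2\ \text{ and }\ \P_t(S_i\le s\mid\F)>\alpha/2\bigr\}.
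\]
At $t=\theta^*$ both tail probabilities are valid $p$-values given $\F$. This yields the following standard fact \cite{LR05}.

\begin{proposition}\label{prop:exact}
For every $\G$, $\bm u^*$ and $i\ne j$, we have $\P(\theta^*\in\mathcal C_\alpha)\ge1-\alpha$.
\end{proposition}

The accuracy of $\hth$ is governed by the random \emph{conditional information} $I:=I(\theta^*)$.

\begin{lemma}\label{lem:bern}
Under \eqref{eq:cond}, $S_i$ is distributed as a constant plus a sum of independent Bernoulli variables, and $m'(t)=I(t)$ and $|I'(t)|\le I(t)$. If $I>0$, put $X=(S_i-m(\theta^*))/I$. Then
\begin{equation}\label{eq:lin}
|\hth-\theta^*-X|\le X^2\quad\text{whenever }|X|\le1/2.
\end{equation}
Moreover, if $I\ge1$ and $B\ge1$, then
\begin{equation}\label{eq:condrisk}
\E\bigl[\min\{B,(\hth-\theta^*)^2\}\mid\F\bigr]\le I^{-1}+24B\,I^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $\prod_{(x,y)}(z_x+z_y)$ is stable, meaning that it does not vanish when all variables have positive imaginary part. Differentiating, or setting a variable equal to a real number, turns a stable polynomial into a stable or zero polynomial \cite[Lemma~2.4]{Wag11}. Extract the coefficient of $\prod_{v\ne i,j}z_v^{S_v}$ and set $z_j=1$. It follows that $\sum_kN_kz^k$ has only real roots, which gives the Bernoulli representation. The third cumulant of a Bernoulli sum is at most its variance in absolute value, so $|I'(t)|\le I(t)$.

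Consequently $|m(\theta^*+h)-m(\theta^*)|/I$ lies between $1-e^{-|h|}$ and $e^{|h|}-1$. For $|X|\le1/2$, the error $\hth-\theta^*$ therefore has the sign of $X$, and its modulus lies between $\log(1+|X|)$ and $-\log(1-|X|)$. This proves \eqref{eq:lin}. Considering $|X|\le1/2$ and $|X|>1/2$ separately, the loss in \eqref{eq:condrisk} is at most $X^2+8B|X|^3$. Finally $\E[X^2\mid\F]=I^{-1}$ and $\E[X^4\mid\F]\le(3I^2+I)/I^4\le4I^{-2}$, so $\E[|X|^3\mid\F]\le3I^{-3/2}$.
\end{proof}

\begin{remark}[Computation]
For a vector $(s_v)$ of win counts, form the $0$--$1$ matrix with one row per comparison and $s_v$ columns per object $v$, placing a one when the object takes part in the comparison. Its permanent is $\prod_vs_v!$ times the number of configurations with these win counts. Thus every $N_k$ can be approximated to any prescribed relative error in randomized polynomial time \cite{JSV04}.
\end{remark}

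\section{Electrical networks}\label{sec:net}

\subsection{Spectral gap and effective resistance}

Consider a connected network with conductances $c_e>0$ and Laplacian $\bm L_c$, and let $\En_c(\phi)=\sum_ec_e(\nabla_e\phi)^2$. Its spectral gap $\lambda_c=\lambda_2(\bm L_c)$ is the best constant in
\begin{equation}\label{eq:poinc}
\lambda_c\sum_x(\phi_x-\bar\phi)^2\le\En_c(\phi),
\end{equation}
where $\bar\phi$ is the average of $\phi$. The voltage of a unit current from $i$ to $j$ is $V=\bm L_c^\dagger(\bm e_i-\bm e_j)$, and the effective resistance is $\rr_c=V_i-V_j=\En_c(V)\le2/\lambda_c$. We use two standard facts \cite[Chapter~2]{LP16}.

First, $1/\rr_c$ is the minimum of $\En_c(\phi)$ subject to $\phi_i=1$ and $\phi_j=0$. The minimizer $h^c$ is harmonic off $\{i,j\}$ and takes values in $[0,1]$. Every admissible $\phi$ satisfies $\En_c(\phi)=1/\rr_c+\En_c(\phi-h^c)$.

Second, every unit flow $f$ from $i$ to $j$ satisfies
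\begin{equation}\label{eq:thomson}
\sum_e\frac{f_e^2}{c_e}=\rr_c+\sum_e\frac{(f_e-c_e\nabla_eV)^2}{c_e}.
\end{equation}

\subsection{Gated flows and random paths}

The following theorem is the main ingredient of our analysis. It is proved in Section~\ref{sec:path}.

\begin{theorem}[Paths with small overlap]\label{thm:path}
For all $w_0,\eps>0$ there is $\lambda_0$ with the following property. Consider any network with conductances $w_e\in[w_0,1/4]$ and spectral gap at least $\lambda_0$, and any vertices $i\ne j$, with effective resistance $R$. There is a random simple path $\gamma$ from $i$ to $j$ such that $q(A):=\P(A\subseteq\gamma)$ satisfies
\begin{equation}\label{eq:overlap}
\sum_{e}\frac{q(e)^2}{w_e}\le(1+\eps)R,\qquad \sum_{|A|\ge2}\frac{q(A)^2}{w_A}\le\eps R.
\end{equation}
\end{theorem}

If $\gamma'$ is an independent copy of $\gamma$, the two sums add up to $\E\prod_{e\in\gamma\cap\gamma'}(1+1/w_e)-1$. So the theorem controls an exponential moment of the overlap. By \eqref{eq:thomson}, the first sum is never below $R$.

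A path that follows the electrical current makes the first sum equal to $R$. However, the current can enter a long thin channel, where two paths that have met are forced to stay together. We prevent this by closing every vertex whose current is small compared with its voltage.

Fix $\mu>0$. Let $U$ be a potential with values in $[0,1]$ and with $U_i=1$ and $U_j=0$. Put $v=U-\bar U$ and $\Delta_e=|\nabla_eU|$. We say that $y$ \emph{gates} an edge $e$ joining $x$ and $y$ if $0<v_y<v_x$ or $v_x<v_y<0$. An edge has at most one gating vertex, and $i$ and $j$ gate no edge. For a vertex $y$ that gates some edge, define
\[
\Psi_y=\sum_{e\text{ gated by }y}c_e\Delta_e,\qquad g_y=\Bigl(1-\frac{\mu|v_y|}{\Psi_y}\Bigr)_+ .
\]
Along each edge, send a current from the higher to the lower endpoint, of size
\[
J_e=\begin{cases}g_yc_e\Delta_e&\text{if $y$ gates $e$},\\ c_e\Delta_e&\text{if $e$ is not gated}.\end{cases}
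\]

\begin{lemma}[Gated flow]\label{lem:gate}
Suppose that $c_e\ge c_0$ for all $e$ and that $\vartheta:=\mu/\sqrt{c_0\lambda_c}<1$. Then $U$ can be chosen so that $J$ is a flow from $i$ to $j$. Its strength $Q$ satisfies
\begin{equation}\label{eq:strength}
(1-\vartheta)/\rr_c\le(1-\vartheta)\En_c(U)\le Q\le1/\rr_c,\qquad \sum_eJ_e^2/c_e\le Q.
\end{equation}
Let $F(y)$ be the total current through $y$. If $y$ gates $e$ and $J_e>0$, then
\begin{equation}\label{eq:fast}
\frac{J_e}{F(y)}\le\frac{c_e\Delta_e}{\mu|v_y|}.
\end{equation}
\end{lemma}

\begin{proof}
We first check that the signed current on an edge $e$ is continuous in $U$. Where $\Delta_e=0$ this follows from $J_e\le c_e\Delta_e$. Where $\Delta_e>0$, a gating vertex $y$ has $\Psi_y\ge c_e\Delta_e>0$. Hence $g_y$ is continuous there and tends to $1$ as $v_y\to0$, which matches the value on ungated edges.

The net current out of $y\ne i,j$ is nonpositive when $U_y=0$ and nonnegative when $U_y=1$. The Poincar\'e--Miranda form of Brouwer's theorem therefore gives a $U$ at which all these net currents vanish.

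Summation by parts gives $Q=\sum_eJ_e\Delta_e\ge\sum_eJ_e^2/c_e$. Let $\En_y$ be the sum of $c_e\Delta_e^2$ over the edges gated by $y$. Each such edge has $\Delta_e\le(\En_y/c_0)^{1/2}$, so $\En_y\le\Psi_y(\En_y/c_0)^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{eq:poinc},
\[
\En_c(U)-Q=\sum_y(1-g_y)\En_y\le\frac{\mu}{\sqrt{c_0}}\sum_y|v_y|\,\En_y^{1/2}\le\vartheta\,\En_c(U).
\]
In particular $Q>0$. Applying \eqref{eq:thomson} to $J/Q$ gives $Q^2\rr_c\le Q$, which completes \eqref{eq:strength}.

If $v_y>0$, then $y$ gates exactly the edges that lead down to it. If $v_y<0$, it gates exactly those that lead down from it. In both cases $F(y)=g_y\Psi_y$, so $J_e/F(y)=c_e\Delta_e/\Psi_y$. Since $J_e>0$ forces $\Psi_y>\mu|v_y|$, we obtain \eqref{eq:fast}.
\end{proof}

\section{Asymptotic theory}\label{sec:theory}

\subsection{Main results}

We write $\bm L_\HH$ for the Laplacian of $\HH$ with unit weight on each comparison. Our first result is nonasymptotic.

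\begin{theorem}[Risk bound]\label{thm:risk}
For all $\kappa,\eps>0$ and $B\ge1$ there is $\lambda_0=\lambda_0(\kappa,B,\eps)$ with the following property. Let $\G$ be any design, and let $\HH$ be a subgraph containing $i$ and $j$, with $\kappa(\HH)\le\kappa$ and $\lambda_2(\bm L_\HH)\ge\lambda_0$. Then
\[
\E\min\{B,(\hth-\theta^*)^2\}\le(1+\eps)\,\rr_{\HH^*}(i\leftrightarrow j).
\]
\end{theorem}

For $\HH=\G$ the right side is the Cram\'er--Rao bound up to the factor $1+\eps$, even if that bound is far smaller than $1/\lambda_2$. The estimator does not depend on $\HH$ or $\kappa$, so one may take the best admissible $\HH$. In particular, adding poorly connected objects or very lopsided comparisons cannot weaken the guarantee.

\begin{theorem}[Asymptotic normality and efficiency]\label{thm:norm}
Consider any sequence of designs $\G_n$, utilities, and pairs $(i_n,j_n)$, and put $R_n=\rr_{\G_n^*}(i_n\leftrightarrow j_n)$. Suppose that there are subgraphs $\HH_n$ containing $i_n$ and $j_n$ such that
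\[
\sup_n\kappa(\HH_n)<\infty,\qquad\lambda_2(\bm L_{\HH_n})\to\infty,\qquad\rr_{\HH_n^*}(i_n\leftrightarrow j_n)/R_n\to1 .
\]
The last condition is automatic if $\HH_n=\G_n$. Then
\[
\frac{\hth-\theta^*}{\sqrt{R_n}}\Rightarrow\mathcal N(0,1),\qquad R_n\,I(\hth)\xrightarrow{\P}1,
\]
and, for fixed $\alpha\in(0,1)$, the endpoints of $\mathcal C_\alpha$ are $\hth\pm(z_{\alpha/2}+o_\P(1))\sqrt{R_n}$.
\end{theorem}

The pairwise estimates can be combined into an efficient estimate of the whole vector. Suppose $\bm 1^\top\bm u^*=0$ and $\max_{i,j}|u_i^*-u_j^*|\le\kappa$. For $i<j$ let $\widetilde\theta_{ij}$ be the conditional MLE clipped to $[-\kappa,\kappa]$. Put $\widetilde\theta_{ji}=-\widetilde\theta_{ij}$, $\widetilde\theta_{ii}=0$, and $\widetilde u_i=n^{-1}\sum_j\widetilde\theta_{ij}$.

\begin{corollary}\label{cor:trace}
If $\lambda_2(\bm L_\G)$ exceeds a constant depending only on $\kappa$ and $\eps$, then $\E\|\widetilde{\bm u}-\bm u^*\|_2^2\le(1+\eps)\tr(\bm L_{\G^*}^\dagger)$.
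\end{corollary}

\begin{proof}
The differences $\widetilde u_i-\widetilde u_j$ are the least-squares projection of $(\widetilde\theta_{ij})$ onto the space of differences. Hence $n\|\widetilde{\bm u}-\bm u^*\|_2^2\le\sum_{i<j}(\widetilde\theta_{ij}-u_i^*+u_j^*)^2$. Apply Theorem~\ref{thm:risk} with $B=1+4\kappa^2$, and use $\sum_{i<j}\rr_{\G^*}(i\leftrightarrow j)=n\tr(\bm L_{\G^*}^\dagger)$.
\end{proof}

\subsection{Examples}

We begin with the independent-edge model, for which \cite{HLX26} prove normality of the MLE when $(np_{\min})^2$ exceeds the largest expected degree by a factor $\omega((\log n)^4)$.

\begin{theorem}[Generalized Erd\H{o}s--R\'enyi model]\label{thm:er}
Suppose each pair $\{x,y\}$ is compared once with probability $p_{xy}\ge p_{\min}$, independently, and that $\max_{x,y}|u_x^*-u_y^*|$ is bounded. Put $\bar d_x=\sum_{y\ne x}p_{xy}\sigma'(u_x^*-u_y^*)$. If $np_{\min}\to\infty$, then the conclusions of Theorem~\ref{thm:norm} hold for every prespecified sequence of pairs, with $R_n=1/\bar d_{i_n}+1/\bar d_{j_n}$.
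\end{theorem}

The graph here may be disconnected, and the probabilities $p_{xy}$ may be arbitrarily heterogeneous. In the homogeneous model the condition is also necessary, since otherwise $i_n$ is isolated with nonvanishing probability.

Next, let $\G$ consist of $K$ paths of length $\ell\ge2$ that join objects $1$ and $2$ and are otherwise disjoint, with $L$ comparisons on each link. Summing the Cauchy--Schwarz inequality along the paths gives $L\sum_x(\phi_x-\phi_1)^2\le\ell^2\phi^\top\bm L_\G\phi$. Hence $\lambda_2(\bm L_\G)\ge L/\ell^2$ for all $K$.

The case $\ell=2$ is the bipartite example of \cite{HLX26}. For particular utilities and $L=\omega((\log n)^2)$, they find that the MLE has bias $3/(4L)$ and standard deviation $3/\sqrt{KL}$. Its bias is therefore negligible only if $L/K\to\infty$. By Theorem~\ref{thm:norm}, the conditional MLE is efficient whenever $L\to\infty$. No estimator improves on this condition.

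\begin{theorem}[Parallel paths]\label{thm:lower}
For these graphs, let
\[
\mathfrak r(\ell,L)=\liminf_{K\to\infty}\ \inf_{\widetilde\theta}\ \sup_{\bm u^*\in[-1,1]^n}\frac{\E\min\{1,(\widetilde\theta-u_1^*+u_2^*)^2\}}{\rr_{\G^*}(1\leftrightarrow2)},
\]
where the infimum is over all estimators. Then $\mathfrak r(2,L)>1$ for every $L$, and $\mathfrak r(\ell,1)\ge2^\ell/(10\ell)$.
\end{theorem}

Thus no fixed lower bound on the gap guarantees efficiency. With a small gap, effective resistance can understate the attainable risk by an arbitrarily large factor.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:risk}}

\subsubsection{Proof sketch}

By Lemma~\ref{lem:bern}, we need an upper bound on $\E\min\{1,1/I\}$. Take the random path of Theorem~\ref{thm:path}, and force all its outcomes to favor either the earlier or the later object. The two resulting laws agree on $\F$, while $S_i$ differs by exactly one. A conditional Cram\'er--Rao argument then bounds $1/I$ by the squared distance between their densities. The overlap bounds \eqref{eq:overlap} show that this squared distance is close to the effective resistance.

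\subsubsection{Full proof}

Let $\eps<1/16$, write $R=\rr_{\HH^*}(i\leftrightarrow j)$, and let $C$ denote constants depending only on $\kappa$. By \eqref{eq:w0}, the gap of $\HH^*$ is at least $w_0\lambda_0$. We may therefore take $\lambda_0$ so large that $R\le\eps^2$ and that Theorem~\ref{thm:path} provides a path $\gamma$ in $\HH$ satisfying \eqref{eq:overlap}.

\paragraph{Reversing a path.}
For a simple path $\pi$ from $i$ to $j$, let $\mathcal A_+(\pi)$ be the event that the earlier object wins on every edge of $\pi$. Let $\mathcal A_-(\pi)$ be the event that the later object always wins. Define functions of the data by
\[
T_\pm=\sum_\pi\P(\gamma=\pi)\frac{\mathbb I\{\mathcal A_\pm(\pi)\}}{\P(\mathcal A_\pm(\pi))},\qquad D=T_+-T_-.
\]
Conditioning on $\mathcal A_\pm(\pi)$ does not affect the outcomes off $\pi$. On $\pi$, both events give one win to each interior vertex, and the remaining win goes to $i$ or to $j$. Hence $\E[T_+\varphi(\F,S_i)]=\E[T_-\varphi(\F,S_i+1)]$ for every function $\varphi$. With $\tau=\E[T_+\mid\F]$, it follows that $\E[D\mid\F]=0$ and $\E[DS_i\mid\F]=\tau$. By the Cauchy--Schwarz inequality,
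\begin{equation}\label{eq:cr}
\tau^2\le I\cdot\E[D^2\mid\F].
\end{equation}

\paragraph{Expansion of $T_\pm$.}
Each ratio in the definition of $T_\pm$ is a product over $e\in\pi$ of factors $1+\chi_e/p_e$ or $1-\chi_e/(1-p_e)$. The products $\chi_A$ are orthogonal, with $\E\chi_A^2=w_A$, and the coefficient of $\chi_A$ in $T_\pm$ is at most $q(A)/w_A$ in absolute value. So \eqref{eq:overlap} gives
\[
T_\pm=1+\Lambda_\pm+\rho_\pm,\qquad\E\Lambda_\pm^2\le(1+\eps)R,\qquad\E\rho_\pm^2\le\eps R,
\]
where $\Lambda_\pm$ is linear in $(\chi_e)$.

Let $f_e$ be the expected signed number of crossings of $e$ by $\gamma$. Then $f$ is a unit flow with $|f_e|\le q(e)$, and $\Lambda_+-\Lambda_-=\sum_ef_e\chi_e/w_e$. Let $V$ be the unit-current voltage in $\HH^*$, and put $\Lambda=\sum_{e\in\HH}\chi_e\nabla_eV$. By \eqref{eq:thomson}, $\E(\Lambda_+-\Lambda_--\Lambda)^2\le\eps R$. Therefore
\begin{equation}\label{eq:D}
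\E\Lambda^2=R,\qquad\E(D-\Lambda)^2\le5\eps R.
\end{equation}
A sum $\sum_{e\in\HH}a_e\chi_e$ with variance $\varsigma^2$ has fourth moment at most $3\varsigma^4+\sum_ea_e^4w_e\le(3+1/w_0)\varsigma^4$. Thus $\E\Lambda^4\le CR^2$ and $\E\Lambda_+^4\le CR^2$.

\paragraph{Bounds on the conditional information.}
We have $\tau-1=\E[\Lambda_+\mid\F]+\E[\rho_+\mid\F]$. Markov's inequality, with the fourth moment of the first term and the second moment of the other, gives
\[
\P(\tau<1-\eps^{1/4})\le CR^2/\eps+4\sqrt\eps\,R\le C\sqrt\eps\,R.
\]
Together with \eqref{eq:cr}, this shows that for every event $\mathcal B$ determined by $\F$,
\begin{equation}\label{eq:master}
\E[\min\{1,1/I\};\mathcal B]\le(1+C\eps^{1/4})\,\E[D^2;\mathcal B]+C\sqrt\eps\,R.
\end{equation}
Taking $\mathcal B$ to be the whole space and using \eqref{eq:D}, we get
\begin{equation}\label{eq:info}
\E\min\{1,1/I\}\le(1+C\eps^{1/4})R.
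\end{equation}
Now take $\mathcal B=\{I<1/\eps\}$. By \eqref{eq:info}, $\P(\mathcal B)\le CR/\eps\le C\eps$. Hence
\[
\E[D^2;\mathcal B]\le2\bigl(\E\Lambda^4\,\P(\mathcal B)\bigr)^{1/2}+10\eps R\le C\sqrt\eps\,R,
\]
and the left side of \eqref{eq:master} is at most $C\sqrt\eps\,R$.

By \eqref{eq:condrisk}, the conditional risk is at most $(1+24B\sqrt\eps)/I$ off $\mathcal B$, and at most $25B\min\{1,1/I\}$ on $\mathcal B$. The total risk is therefore at most $(1+CB\eps^{1/4})R$. Since $\eps$ is arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:path}}\label{sec:path}

\paragraph{Paths drawn from a gated flow.}
Take a network $c$ and the flow $J$ of Lemma~\ref{lem:gate}. Following the standard construction \cite[Chapter~3]{LP16}, start at $i$ and leave each vertex $x\ne j$ along an outgoing edge $e$ with probability $J_e/F(x)$. The potential decreases strictly, so the resulting path $\gamma$ is simple and ends at $j$. Write $q_c(A)=\P(A\subseteq\gamma)$.

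A given path has probability $Q^{-1}\prod_eJ_e/\prod_yF(y)$, where $y$ runs over its interior vertices. Hence $q_c(a)=J_a/Q$ for each edge $a$. Given $a\in\gamma$, the parts of $\gamma$ before and after $a$ are independent. The later part follows the forward rule. The earlier part, read backwards, leaves $y$ along an incoming edge $e$ with probability $J_e/F(y)$. Consequently, if $A$ lies on a path $\pi$ of positive probability and $a\in A$, then
\begin{equation}\label{eq:anchor}
q_c(A)\le\frac{J_a}{Q}\prod_{e\in A\setminus\{a\}}\frac{J_e}{F(y_e)},
\end{equation}
where $y_e$ is the endpoint of $e$ that is nearer to $a$ along $\pi$.

\begin{lemma}\label{lem:overlap}
Let $0\le\beta_e\le b$ and $\beta_ec_e\le2$ for all $e$. Suppose $\mu>1$ and
\[
\delta:=\frac2{\sqrt\mu}+\frac{2\log(1+b)}{\log\mu}\le\frac14 .
\]
Then
\[
\sum_{|A|\ge2}\beta_A\,q_c(A)^2\le\frac{18(1+b)\delta}{Q}+\frac8{Q^2}\sum_e\beta_ec_e\Delta_e^2.
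\]
\end{lemma}

\begin{proof}
The left side equals $\E\,\Sigma(\gamma)$, where $\Sigma(\pi)=\sum_{A\subseteq\pi,\,|A|\ge2}\beta_Aq_c(A)$. Fix a path $\pi$ of positive probability. To each of its edges attach the closed interval between the values of $v$ at the two endpoints. These intervals lie in $[-1,1]$, have disjoint interiors, and have total length $1$.

Let $\underline r_e$ and $\overline r_e$ be the smallest and largest absolute values on the interval of $e$. The edge is gated exactly when $\underline r_e>0$. In that case $\Delta_e=\overline r_e-\underline r_e$, and the gating vertex $y$ has $|v_y|=\underline r_e$. Put
\[
\alpha_e=\min\Bigl\{\beta_e,\ \frac{2\Delta_e}{\mu\,\underline r_e}\Bigr\},
\]
which is read as $\beta_e$ when $\underline r_e=0$.

For $A\subseteq\pi$, apply \eqref{eq:anchor} with an edge $a\in A$ that minimizes $\overline r_a$. If $e\in A\setminus\{a\}$ is gated, then $y_e$ is its gating vertex. Indeed, if $e$ lies on the positive side, every earlier edge of $\pi$ has a larger $\overline r$, so $a$ comes after $e$. The negative side is symmetric. By \eqref{eq:fast} and the trivial bound $J_e\le F(y_e)$, we get $\beta_eJ_e/F(y_e)\le\alpha_e$. Also $\beta_aJ_a\le2\Delta_a$. Summing over $A$ gives
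\begin{equation}\label{eq:sigma}
\Sigma(\pi)\le\frac2Q\sum_{a\in\pi}\Delta_a\Bigl[\prod_{e\in\pi\setminus\{a\}:\ \overline r_e\ge\overline r_a}(1+\alpha_e)-1\Bigr].
\end{equation}

We split the product into two groups. For a gated edge, let $z=\overline r_e/\underline r_e$. If $z\le\sqrt\mu$, then $\alpha_e\le2(z-1)/\mu\le2\mu^{-1/2}\log z$. If $z>\sqrt\mu$, we use $\alpha_e\le b$. In both cases $1+\alpha_e\le z^\delta$. By telescoping on each side of zero, the edges with $\underline r_e\ge\overline r_a$ contribute a factor of at most $\overline r_a^{\,-2\delta}$.

Any other edge in the product has $\underline r_e<\overline r_a\le\overline r_e$. Its interval then contains an initial or a final segment of $[-\overline r_a,\overline r_a]$ of positive length. The interval of $a$ already contains such a segment at one end. So there is at most one such edge, and we call it $s(a)$. Setting $\alpha_{s(a)}=0$ if there is none, the bracket in \eqref{eq:sigma} is at most
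\[
(1+b)\bigl(\overline r_a^{\,-2\delta}-1\bigr)+\alpha_{s(a)}.
\]
For the first term,
\[
\sum_{a\in\pi}\Delta_a\bigl(\overline r_a^{\,-2\delta}-1\bigr)\le\int_{-1}^1\bigl(|t|^{-2\delta}-1\bigr)\,dt\le8\delta.
\]
For the second term, fix an edge $s$ of $\pi$. If $\overline r_s\le2\underline r_s$, then $\alpha_s\le2/\mu\le\delta$. Otherwise $\overline r_s\le2\Delta_s$. The edges $a$ with $s(a)=s$ have their intervals in $[-\overline r_s,\overline r_s]$, so in this case their total length is at most $4\Delta_s$. Thus $\sum_a\Delta_a\alpha_{s(a)}\le\delta+4\sum_{s\in\pi}\beta_s\Delta_s$, and
\[
\Sigma(\pi)\le\frac2Q\Bigl[9(1+b)\delta+4\sum_{e\in\pi}\beta_e\Delta_e\Bigr].
\]
Average over $\pi$, using $q_c(e)\le c_e\Delta_e/Q$.
\end{proof}

\paragraph{Averaging over conductances.}
With $c=w$ and $\beta_e=1/w_e$, Lemma~\ref{lem:overlap} gives the second bound in \eqref{eq:overlap} with a constant in place of $\eps$. The loss is real when the current runs along two-step paths $i\to y\to j$, whose two edges always occur together. We separate such edges by randomizing the conductances.

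Fix $\eta\in(0,1/2)$, let $\xi_e$ be independent Bernoulli$(\eta)$ variables, and set
\[
c_e=w_e\Bigl(\eta^2+\frac{\xi_e}\eta\Bigr),\qquad\nu_e=\eta+\frac{\xi_e}\eta,\qquad\beta_e=\frac{1+\eta}{w_e\nu_e}.
\]
Then $\eta^2w_e\le c_e\le2w_e/\eta$ and $\beta_e\le b:=2/(\eta w_0)$. Checking the two values of $\xi_e$, we also have
\begin{equation}\label{eq:beta}
\beta_ec_e\le1+\eta,\qquad\beta_ec_e\le\frac{2\eta}{w_0}(c_e+w_e).
\end{equation}
Let $\lambda$ be the gap of $w$, and take $\mu=\lambda^{1/4}$. Given $\xi$, draw $\gamma$ from a gated flow of $c$, so that $q(A)=\E\,q_c(A)$. Since $\E\nu_A=(1+\eta)^{|A|}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mix}
\frac{q(A)^2}{w_A}\le\frac{\E\nu_A}{w_A}\,\E\frac{q_c(A)^2}{\nu_A}=\E\bigl[\beta_Aq_c(A)^2\bigr].
\end{equation}

It suffices to prove \eqref{eq:overlap} eventually along an arbitrary sequence of networks and pairs with $\lambda\to\infty$, for a suitable fixed $\eta$. Along such a sequence $R\to0$ and $\delta\to0$. Also $\vartheta\le\mu/(\eta^2\sqrt{w_0\lambda})\to0$, uniformly in $\xi$.

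Let $h=h^w$ and $\phi=h-h^c$, so that $\phi$ vanishes at $i$ and $j$. Since $h^c$ is harmonic for $c$, and $h$ is harmonic for $\E c=(1+\eta^2)w$,
\[
\En_c(\phi)=\sum_e(c_e-\E c_e)\nabla_eh\,\nabla_e\phi=\langle\zeta,\phi\rangle,\qquad\zeta:=\sum_{e=(x,y)}(c_e-\E c_e)\nabla_eh\,(\bm e_x-\bm e_y).
\]
As $\zeta\perp\bm 1$, inequality \eqref{eq:poinc} gives $\En_c(\phi)\le\|\zeta\|_2^2/(\eta^2\lambda)$. Now $\Var(c_e)\le w_e/(4\eta)$, $|\nabla_eh|\le1$, and $\En_w(h)=1/R$. Therefore
\[
\E\bigl[R\,\En_c(h-h^c)\bigr]\le\frac1{2\eta^3\lambda}\to0,\qquad\Var\bigl(R\,\En_c(h)\bigr)\le\frac R{4\eta}\to0 .
\]
Since $1/\rr_c=\En_c(h)-\En_c(h-h^c)$, we obtain $R/\rr_c\to1+\eta^2$ in probability. By \eqref{eq:strength}, $RQ$ and $R\,\En_c(U)$ have the same limit, and so $R\,\En_c(U-h^c)\to0$. Because $\En_w\le\eta^{-2}\En_c$, it follows that $R\,\En_w(U-h)\to0$, and hence $R\,\En_w(U)\to1$ in probability.

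The variables $(RQ)^{-1}$, $R\,\En_c(U)$ and $R\,\En_w(U)$ are bounded by constants depending only on $\eta$, so we may pass to expectations. From \eqref{eq:mix}, \eqref{eq:beta} and \eqref{eq:strength},
\[
\sum_e\frac{q(e)^2}{w_e}\le(1+\eta)\,\E\frac1Q\le(1+\eta+o(1))R.
\]
From \eqref{eq:mix}, \eqref{eq:beta} and Lemma~\ref{lem:overlap},
\[
\sum_{|A|\ge2}\frac{q(A)^2}{w_A}\le o(R)+\frac{16\eta}{w_0}\,\E\frac{\En_c(U)+\En_w(U)}{Q^2}\le\Bigl(\frac{32\eta}{w_0}+o(1)\Bigr)R.
\]
Choosing $\eta<\eps w_0/32$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:norm}}

Write $R=R_n$, which tends to zero. By \eqref{eq:info} and the assumption on $\HH_n$, we have $\E\min\{1,1/I\}\le(1+o(1))R$.

For a bound in the other direction, let $V$ be the unit-current voltage in $\G_n^*$. The statistic $\sum_vV_vS_v$ has variance $\En_w(V)=R$, and it equals $RS_i$ plus a function of $\F$. Hence $R^2\,\E I\le R$.

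The variable $\Xi=R\max\{I,1\}$ therefore satisfies $\E\Xi\le1+o(1)$ and $\E\Xi^{-1}\le1+o(1)$. So $\E[(\Xi-1)^2/\Xi]\to0$, and $RI\to1$ in probability.

By Lemma~\ref{lem:bern} and the Berry--Esseen theorem, the standardized law \eqref{eq:cond} is within $CI(t)^{-1/2}$ of $\Phi$ in Kolmogorov distance. Thus $X/\sqrt R\Rightarrow\mathcal N(0,1)$, and \eqref{eq:lin} gives $\hth=\theta^*+X+O_\P(R)$. This proves asymptotic normality. The bound $|I'(t)|\le I(t)$ gives $I(\hth)/I\to1$.

Finally, fix $y\in\mathbb R$ and let $t=\hth+y\sqrt R$. The same bound gives $(s-m(t))/\sqrt{I(t)}\to-y$ in probability. The two tail probabilities defining $\mathcal C_\alpha$ therefore tend to $\Phi(y)$ and $\Phi(-y)$. Both are monotone in $t$, which locates the endpoints.\qed

\subsection{Proof of Theorem~\ref{thm:er}}

Put $n'=n-2$ and $d=n'p_{\min}\to\infty$. By the usual coupling, the design contains a copy of $G(n',p_{\min})$ on $[n]\setminus\{i,j\}$ that is independent of the edges at $i$ and $j$. All statements below hold with probability tending to one.

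Let $W_0$ be the set of vertices with degree at most $2d$ in this copy. By the Chernoff and Markov inequalities, $W_0$ omits at most $n'/d$ vertices. We use \cite[Theorem~1.1]{LLV17}: if the edges incident to at most $10n'/d$ vertices are deleted so that all degrees become $O(d)$, the resulting adjacency matrix is within $O(\sqrt d)$ of the original mean in operator norm. Restricting to $W_0$, the adjacency matrix $\bm A$ satisfies
\begin{equation}\label{eq:llv}
\|\bm A-p_{\min}\bm 1\bm 1^\top\|\le C\sqrt d.
\end{equation}
Repeatedly delete from $W_0$ a vertex with fewer than $d/2$ remaining neighbors. The final set $W$ does not depend on the order of deletion.

Suppose that at least $k=\lceil n'/\sqrt d\rceil$ vertices are deleted. The first $k$ of them send fewer than $kd/2$ edges to the rest of $W_0$. By \eqref{eq:llv}, they send at least $k((1-o(1))d-Cd^{3/4})$, a contradiction. So $|W|=(1-o(1))n$. The copy restricted to $W$ has minimum degree at least $d/2$, so by \eqref{eq:llv} its spectral gap is at least $d/2-C\sqrt d$.

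Let $\HH$ be this graph on $W$, together with $i$, $j$ and their edges to $W$. By symmetry, each vertex other than $i,j$ belongs to $W$ with probability $1-o(1)$, independently of the edges at $i$ and $j$. By the Chebyshev and Markov inequalities, the weighted degrees $D_i$ of $i$ in $\HH^*$ and $D_i'$ in $\G^*$ are both $(1+o_\P(1))\bar d_i$, and $\bar d_i\ge d/C$. The same holds for $j$.

If $\phi$ has mean zero on $W$ and $\En=\phi^\top\bm L_\HH\phi$, then $\sum_{y\in W}\phi_y^2\le C\En/d$. Moreover $D_i\phi_i^2\le2\En+2\sum_{y\in W}\phi_y^2$, and likewise for $j$. Hence $\lambda_2(\bm L_\HH)\ge d/C$.

To bound the resistance, send current $w_e/D_i$ along each edge of $\HH$ at $i$, and $w_e/D_j$ along each edge at $j$. The remaining demand on $W$ has squared norm at most $1/D_i+1/D_j$, so it can be routed with energy at most $C(1/D_i+1/D_j)/d$. In the other direction, test the identity $\rr_{\G^*}(i\leftrightarrow j)=\max_\phi\{2(\phi_i-\phi_j)-\En_w(\phi)\}$ with $\phi=\bm e_i/D_i'-\bm e_j/D_j'$, as in the degree bounds of \cite{HLX26}. Together these give
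\[
\frac1{D_i'}+\frac1{D_j'}-\frac1{2D_i'D_j'}\le\rr_{\G^*}(i\leftrightarrow j)\le\rr_{\HH^*}(i\leftrightarrow j)\le\Bigl(1+\frac Cd\Bigr)\Bigl(\frac1{D_i}+\frac1{D_j}\Bigr).
\]
The hypotheses of Theorem~\ref{thm:norm} thus hold in probability. Apply that theorem conditionally on the design, along subsequences on which they hold almost surely.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We use the mixture argument familiar from stratified models \cite{Lin83,Hah97}. Set $u_1^*=t$ and $u_2^*=0$, with $t$ near $t_0=1/2$. On a single path, let $a\in[-1,1]^{\ell-1}$ be the interior utilities, $Z$ the vector of interior win counts, and $Y$ the number of wins of object $1$.

As functions of $a$, the probabilities $\P_{t,a}(Z=z)$ are nonzero multiples of distinct exponentials $e^{\langle a,z\rangle}$ divided by a common denominator. They are therefore linearly independent. Let $g_{t_0}$ be the uniform density. By inverting the Gram matrix of these functions, we can add to $g_{t_0}$ a linear combination of them, smooth in $t$ and zero at $t_0$, such that the resulting function $g_t$ satisfies
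\[
\int\P_{t,a}(Z=z)\,g_t(a)\,da=\int\P_{t_0,a}(Z=z)\,g_{t_0}(a)\,da\qquad\text{for all }z.
\]
Summing over $z$ shows that $g_t$ integrates to one, and it is positive for $t$ near $t_0$.

Draw the interior utilities of the $K$ paths independently from $g_t$. The paths then form an i.i.d.\ sample from a smooth one-parameter model. The law of $Z$ does not depend on $t$, and the law of the outcomes given $Z$ does not depend on $a$. So the Fisher information at $t_0$ is $\mathcal J=\E\Var(Y\mid Z)>0$.

Let $\mathcal K(a)$ be the effective conductance of one path in $\G^*$ at $t_0$, and let $\overline{\mathcal K}=\int\mathcal K(a)g_{t_0}(a)\,da$. For $t=t_0+O(K^{-1/2})$, the law of large numbers and bounded convergence give $K\,\E\rr_{\G^*}(1\leftrightarrow2)\to1/\overline{\mathcal K}$. The local asymptotic minimax theorem \cite[Theorem~8.11]{vdV98} bounds the limiting worst-case value of $K$ times the risk over such $t$ from below by $1/\mathcal J$. Hence $\mathfrak r(\ell,L)\ge\overline{\mathcal K}/\mathcal J$.

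Let $\ell=2$, and put $k_1=L\sigma'(t_0-a)$ and $k_2=L\sigma'(a)$. Then
\[
\mathcal K(a)=\frac{k_1k_2}{k_1+k_2}=\min_b\Var_a(Y-bZ)\ge\E_a\Var(Y\mid Z).
\]
Equality requires $\E[Y\mid Z]$ to be affine with slope $-k_1/(k_1+k_2)$. This conditional mean does not depend on $a$, whereas $k_1/k_2$ is strictly monotone in $a$. So equality holds for at most one $a$, and $\overline{\mathcal K}>\mathcal J$.

Let $L=1$. Then $Z$ determines $Y$ unless all outcomes on the path point the same way. That event has probability at most $2^{1-\ell}\cosh(t_0/2)$, so $\mathcal J\le2^{-\ell}$. On the other hand, $\mathcal K(a)\ge\sigma'(2)/\ell\ge1/(10\ell)$.\qed

\section{Conclusion and future work}\label{sec:end}

Conditioning on the other objects' win counts gives valid inference for a BT utility difference on every graph. It is efficient for every pair when the spectral gap diverges, regardless of the number of objects. Efficient pairwise inference therefore requires neither uniform consistency nor the existence of the MLE.

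Several questions remain. Our proof gives a very large constant $\lambda_0$, and we have not determined how quickly the efficiency tends to one. Graphs without a well-connected subgraph, such as three-dimensional grids with few comparisons per edge, are not covered. It would be interesting to know whether a small maximal effective resistance can replace a large gap. Finally, win counts are also sufficient statistics for top choices from larger sets, so a hypergraph version of Theorem~\ref{thm:path} could extend the results to Luce's choice model.

\end{document}
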